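\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
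\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\ct}{\mathbin{\square}}
\newcommand{\iso}{\xrightarrow{\sim}}

\begin{document}
\title{Centers of tensor categories graded by formal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gelaki, Naidu and Nikshych proved that the center of a fusion category $\C$ graded by a finite group is an equivariantization of its center relative to the trivial component $\D$. We prove this for every tensor category, in every characteristic, graded by any formal group $G$. Infinite groups, finite group schemes and Lie algebras are special cases. No finiteness, semisimplicity, pivotality or flatness is assumed. We also prove the converse: on the level of ind-objects, such a description exists only when $\D$ is the trivial component of a grading. For finite $\D$ the construction is a bijection between $G$-extensions of $\D$ and braided $G$-crossed extensions of $\Z(\D)$.
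\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed, of any characteristic. Tensor categories are understood as in \cite{EGNO}: they are $k$-linear, abelian, locally finite and rigid, with $\End(\be)=k$. They may have infinitely many simple objects and no nonzero projective ones. The ind-completion of $\C$ is denoted by $\hC$.

A {\em formal group} $G$ is given by a cocommutative Hopf algebra $H$. A {\em $G$-grading} of $\C$ is a coaction
\[
\delta_X: X\to H\ot X
\]
on each object, natural in $X$ and compatible with tensor products. When $H$ is the group algebra of an abstract group, this is a grading in the usual sense. Without semisimplicity there are many other gradings. For instance, every central Hopf subalgebra of a Hopf algebra defines one on the category of finite-dimensional modules. Cocommutativity costs nothing, because the algebra of endomorphisms of the identity functor is commutative.

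For a fusion category $\C$ in characteristic $0$, faithfully graded by a finite group $G$ with trivial component $\D$, Gelaki, Naidu and Nikshych \cite[Theorems 3.3 and 3.5]{GNN} showed that the relative center $\Z_\D(\C)$ is a braided $G$-crossed category and that
\begin{equation}
\label{main}
\Z_\D(\C)^G\simeq \Z(\C).
\end{equation}
Turaev and Virelizier \cite[Theorem 4.1]{TV} constructed the crossed braiding for arbitrary abstract groups, for pivotal categories satisfying a non-singularity condition. Finite tensor categories graded by finite groups are treated in \cite[Section 8.2]{DN}, \cite{GJS} and \cite[Section 6.2]{FGJS}. For finite group schemes, the case of trivial $\D$ amounts to the description of modules over the Drinfeld double (see \cite{AG}), and centers of equivariantizations appear in \cite{NP}. Arbitrary tensor subcategories of a finite tensor category are related to commutative algebras in the center in \cite[Theorem 4.10]{DMNO} and, without semisimplicity, in \cite{SY}.

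Our aim is to find the exact range of validity of \eqref{main}. We prove it, together with the crossed braiding, for all tensor categories and all formal groups, both for $\C$ and for $\hC$ (Theorems~\ref{crossed thm} and~\ref{center thm}). Conversely, if $\D\subset\C$ is any tensor subcategory and $\Z(\hC)$ is a $G$-equivariantization of $\Z_\D(\hC)$, then $\D$ is the trivial component of a $G$-grading (Theorem~\ref{converse}).

For abstract groups only a short descent argument is needed (Lemma~\ref{closed point}). The difficulty lies at the non-reduced points of $G$. The earlier proofs use a dualizable object in each homogeneous component, and at such a point there may be none (Example~\ref{Heisenberg}). Also, nothing in the definition of a grading says that $\C$ is flat over $G$. We show that flatness is automatic (Proposition~\ref{key}). This is a categorical counterpart of Takeuchi's equivalence for relative Hopf modules \cite{Ta}. For comodules over a Hopf algebra it is close to the theorem of Chirvasitu and Kasprzak \cite{CK} on coflatness over the cocenter, and the idea of reducing to the coradical goes back to Radford \cite{Ra}. With this proposition in hand, we construct the action of $G$ by the method of \cite{GNN}.

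Section~\ref{prelim} sets up gradings, actions and crossed braidings for formal groups. Section~\ref{main section} proves \eqref{main} and gives examples, among them quantum groups at roots of unity. Section~\ref{converse section} proves the converse.

In Section~\ref{ext section} we assume that $\D$ is finite and show that $\C\mapsto\Z_\D(\C)$ is a bijection from $G$-extensions of $\D$ to braided $G$-crossed extensions of $\Z(\D)$ (Theorem~\ref{bijection}). For finite groups this is known from \cite{ENO, DN, GJS}. We do not prove such a bijection for infinite $\D$.

Section~\ref{appendix} is logically separate. It uses an example of Skryabin \cite{Sk} to show that, for arbitrary tensor subcategories, even the weaker description of \cite{DMNO, SY} fails outside the finite case.

\section{Preliminaries}
\label{prelim}

\subsection{Ind-completions and relative centers}

Let $\C$ be a tensor category. As an abelian category, $\hC$ is the category of comodules over a coalgebra \cite[Theorem 1.9.15]{EGNO}. Hence it has enough injectives, direct sums of injectives are injective, and each object is the union of its subobjects of finite length. The same holds for any full subcategory closed under subquotients and direct sums. The tensor product of $\hC$ is exact and commutes with direct sums, and tensoring with a nonzero object is faithful.

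We identify a vector space $V$ with $V\ot\be$ and move such factors freely. The subobjects of $V\ot\be$ are the subspaces of $V$. The name of an object also denotes its identity morphism. The duals of $X\in\C$ come with coevaluations $\be\to X\ot X^*$ and $\be\to{}^*X\ot X$. The {\em transpose} of a morphism $Y\to Y'\ot X$ is the corresponding morphism $Y\ot{}^*X\to Y'$.

Let $\D\subset\C$ be a tensor subcategory, that is, a full subcategory containing $\be$ and closed under subquotients, finite direct sums, tensor products and duals. An object of the {\em relative center} $\Z_\D(\hC)$ is an object $Y\in\hC$ with natural morphisms
\[
\gamma^Y_V: V\ot Y\to Y\ot V,\qquad V\in\D,
\]
such that $\gamma^Y_\be=\id$ and $\gamma^Y_{V\ot V'}=(\gamma^Y_V\ot V')(V\ot\gamma^Y_{V'})$. These morphisms are invertible by rigidity, and they extend to $V\in\hD$. The objects with $Y\in\C$ form the tensor category $\Z_\D(\C)$. For $\D=\C$ we get the centers $\Z(\hC)$ and $\Z(\C)$. In that case we write $\sigma^Y_X$ for $\gamma^Y_X$; this morphism is the braiding $X\ot Y\to Y\ot X$.

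In the rest of this section $\V$ is a monoidal category of the form $\hC$ or $\Z_\D(\hC)$.

\subsection{Formal groups and base change}

Let $G$ be a formal group with Hopf algebra $H$. The letters $K,K'$ denote cocommutative coalgebras. The set $G(K)$ of coalgebra maps $K\to H$ is a group under convolution, with unit $e$. We write $gh$ for the product and $g\circ f$ for composition of maps. The universal point is $\iota=\id_H\in G(H)$, and $G(k)$ is the group of grouplike elements of $H$.

Let $\V[K]$ be the category of objects $M\in\V$ with a coaction $\rho_M:M\to K\ot M$. It is linear over $K^*$. It is monoidal under the cotensor product $M\ct N=M\ct_K N$, which is the equalizer of the two coactions on $M\ot N$. For $Y\in\V$ put $Y_K=K\ot Y$. Then $Y_K\ct M=Y\ot M$, and $\be_K$ is the unit object. Every $M\in\V[K]$ is the kernel of a morphism $M_K\to (K\ot M)_K$.

A coalgebra map $f:K'\to K$ gives a monoidal functor
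\[
f^!=K'\ct_K-:\V[K]\to\V[K'].
\]
Its left adjoint $f_*$ is corestriction, and the unit $M'\to f^!f_*M'$ is a monomorphism. We have $M'\ct_{K'}f^!M=f_*M'\ct_K M$, and likewise in the other order.

\subsection{Gradings}

\begin{definition}
A {\em $G$-grading} of $\V$ is a family of coactions $\delta_X:X\to H\ot X$, natural in $X\in\V$, such that $\delta_\be=1\ot\id$ and $\delta_{X\ot Y}$ is obtained from $\delta_X\ot\delta_Y$ by multiplying the two factors $H$. For $g\in G(K)$ the {\em component of degree $g$} is the full subcategory
\[
\V_g=\{X\in\V[K]\mid (g\ot X)\rho_X=\delta_X\}.
\]
\end{definition}

Clearly $\V_g\ct\V_h\subset\V_{gh}$ and $\V_\iota=\V$. A grading of $\C$ means a grading of $\hC$. For $s\in G(k)$ put $\C_s=\C\cap\hC_s$. Then $\C_s^*\subset\C_{s^{-1}}$, and the {\em trivial component} $\C_e$ is a tensor subcategory. By Schur's lemma every simple object lies in some $\C_s$.

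For $X\in\C$ let $H_X\subset H$ be the smallest subspace with $\delta_X(X)\subset H_X\ot X$. It is a subcoalgebra, equal to the image of the transpose $X\ot{}^*X\to H$ of $\delta_X$. One has $H_{X\oplus Y}=H_X+H_Y$, $H_{X\ot Y}=H_XH_Y$ and $H_{X^*}=S(H_X)$. So the {\em support} $\bigcup_X H_X$ is a Hopf subalgebra. The grading is {\em faithful} if its support is $H$; we then call $\C$ a {\em $G$-extension} of $\C_e$. Any grading becomes faithful when $H$ is replaced by the support.

\subsection{Actions and equivariantization}
\label{actions}

\begin{definition}
An {\em action} of $G$ on $\V$ consists of the following data.
\begin{enumerate}
\item[(i)] For each $K$, an action of the group $G(K)$ on $\V[K]$ by $K^*$-linear monoidal autoequivalences $T_g$. Its structure isomorphisms are $\mu:T_gY\ct T_gY'\iso T_g(Y\ct Y')$ and $\nu:T_gT_h\iso T_{gh}$.
\item[(ii)] For each $f:K'\to K$, isomorphisms $\beta:f^!T_g\iso T_{g\circ f}f^!$ which make $f^!$ a $G(K)$-equivariant monoidal functor and are compatible with composition of coalgebra maps.
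\end{enumerate}
An {\em equivariant object} is an object $Y\in\V$ with isomorphisms $u_g:T_g(Y_K)\iso Y_K$, for all $K$ and $g\in G(K)$, such that $u_{gh}=u_gT_g(u_h)$ and $u_{g\circ f}=f^!u_g$. Equivariant objects form a monoidal category $\V^G$.
\end{definition}

Here and below $\mu,\nu,\beta$ are suppressed from formulas. An $H$-module $V$ is an equivariant object via $T_g(V_K)=V_K$ and
\[
u_g(a\ot v)=a_{(1)}\ot g(a_{(2)})v.
\]
This gives a monoidal functor $\Mod(H)\to\V^G$. Taking $g=\iota$ shows that it is fully faithful and that the equivariant subobjects of $V$ are its $H$-submodules.

\subsection{Braided $G$-crossed categories}

The following is Turaev's notion \cite{Tu}, in the form of \cite[Definition 2.10]{GNN}, imposed at all points of $G$.

\begin{definition}
\label{crossed def}
A {\em braided $G$-crossed structure} on $\V$ consists of a $G$-grading (not necessarily faithful), a $G$-action with $T_g(\V_h)\subset\V_{ghg^{-1}}$, and natural isomorphisms
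\[
c_{X,Y}:X\ct Y\iso T_g(Y)\ct X,\qquad X\in\V_g,\quad Y\in\V[K],
\]
such that, for $g,h\in G(K)$, $X\in\V_g$, $X'\in\V_h$ and $f:K'\to K$,
\begin{enumerate}
\item[(a)] $T_g(c_{X',Y})=c_{T_gX',T_gY}$;
\item[(b)] $c_{X,Y\ct Y'}=(T_gY\ct c_{X,Y'})(c_{X,Y}\ct Y')$;
\item[(c)] $c_{X\ct X',Y}=(c_{X,T_hY}\ct X')(X\ct c_{X',Y})$;
\item[(d)] $f^!c_{X,Y}=c_{f^!X,f^!Y}$.
\end{enumerate}
\end{definition}

For $X,Y\in\V^G$ we regard $X$ as an object of $\V_\iota$ and define
\begin{equation}
\label{equiv braiding}
X\ot Y=X\ct Y_H\xrightarrow{\ c\ }T_\iota(Y_H)\ct X\xrightarrow{u_\iota\ct X}Y_H\ct X=Y\ot X.
\end{equation}

\begin{remark}
Let $H=k\Gamma$ for an abstract group $\Gamma$. A point of $G(K)$ is then a decomposition $K=\bigoplus_{s\in\Gamma}K_s$. On $\V[K_s]$ all the data are determined by base change from $k$, since every comodule is a kernel of a morphism between cofree ones. So the definitions above, and the braiding \eqref{equiv braiding}, reduce to the usual ones.
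\end{remark}

\section{The center of a graded tensor category}
\label{main section}

In this section $G$ is a formal group, $\C$ is a $G$-extension of $\D$, and $\Z=\Z_\D(\hC)$.

\subsection{Module functors on a component}

For $g\in G(K)$ the category $\hC_g$ is a $\D$-bimodule category. Let $\Lex_\D(\hC_g,\hC)$ be the category of $k$-linear left exact right $\D$-module functors that preserve direct sums. Such a functor $F$ also preserves filtered colimits. Indeed, if we realize $\hC_g$ as comodules over a coalgebra $B$, then $F(X)=X\ct_BF(B)$. In particular, $F(X\ot V)=F(X)\ot V$ for all $V\in\hD$.

\begin{proposition}
\label{key}
For every $K$ and every $g\in G(K)$ the functor
\[
\Phi_g:\hC[K]\to\Lex_\D(\hC_g,\hC),\qquad M\mapsto M\ct-,
\]
is an equivalence.
\end{proposition}

We first treat $K=k$.

\begin{lemma}
\label{closed point}
Let $s\in G(k)$. Then $\C_s\ne0$, and $Y\mapsto Y\ot-$ is an equivalence $\hC\to\Lex_\D(\hC_s,\hC)$.
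\end{lemma}

\begin{proof}
Choose $X_0\in\C$ with $s\in H_{X_0}$. The finite-dimensional commutative algebra $H_{X_0}^*$ acts faithfully on $X_0$, so its maximal ideal corresponding to $s$ kills a nonzero subobject $W$. Thus $0\neq W\in\C_s$.

Consider the algebra $A=W\ot W^*$. The diagram $\be\to A\rightrightarrows A\ot A$ is an equalizer, because it splits after applying the faithful exact functor $A\ot-$. Tensor it with $X\in\hC_s$ and apply $F\in\Lex_\D(\hC_s,\hC)$. The objects $W^*\ot X$ and $W^*\ot W$ lie in $\hD$ and can be moved out of $F$. Hence $F(X)$ is the equalizer of $a\ot X$ and $b\ot X$, where
\[
a,b:F(W)\ot W^*\to F(W)\ot W^*\ot W\ot W^*
\]
are given by $a=F(W)\ot W^*\ot\coev$ and $b=F(\coev\ot W)\ot W^*$. So $F\cong Y\ot-$ as module functors, where $Y$ is the equalizer of $a$ and $b$. This $Y$ is functorial in $F$, and for $F=Y_0\ot-$ it is $Y_0$. We have constructed a quasi-inverse.
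\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Write $\F=\Lex_\D(\hC_g,\hC)$ and $\Phi=\Phi_g$.

{\em Step 1: $\F$ is abelian.} The injective objects of $\hC_g$ are stable under direct sums. They are also stable under $-\ot V$ for $V\in\D$, since this functor has an exact left adjoint. Using injective resolutions, we identify $\F$ with the category of $k$-linear, sum-preserving $\D$-module functors from the injectives of $\hC_g$ to $\hC$. So $\F$ is abelian with exact filtered colimits, and a sequence in $\F$ is exact if and only if it is exact on every injective object. Kernels and filtered colimits are computed pointwise on all of $\hC_g$.

{\em Step 2: functors supported at a point.} Let $x\in K$ be grouplike and let $s=g(x)$. The objects of $\hC_g$ on which $K$ coacts through $x$ form a copy of $\hC_s$. Let $X_x$ be the largest subobject of $X\in\hC_g$ lying in this copy. For $Y\in\hC$ let $x\ot Y\in\hC[K]$ be $Y$ with coaction through $x$, and put
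\[
E_{x,Y}=\Phi(x\ot Y):X\mapsto Y\ot X_x .
\]
By Lemma~\ref{closed point}, the restriction of $F\in\F$ to this copy of $\hC_s$ has the form $r_x(F)\ot-$. The functor $X\mapsto X_x$ is right adjoint to the inclusion, so
\begin{equation}
\label{adj}
\Hom_\F(E_{x,Y},F)=\Hom(Y,r_xF).
\end{equation}
The morphism $E_{x,r_xF}\to F$ corresponding to the identity is $F(X_x)\to F(X)$, a monomorphism.

A nonzero $F$ is left exact and preserves filtered colimits, so it is nonzero on some simple object. On that object $K$ coacts through a grouplike element. Therefore every nonzero $F\in\F$ contains a nonzero $E_{x,Y}$.

{\em Step 3: if $I\in\hC$ is injective, then $I\ot-$ is injective in $\F$.} Consider an exact sequence
\[
0\to I\ot-\to F\to E_{x,Y}\to0
\]
in $\F$. Evaluate it on an injective resolution of $X\in\hC_g$. We get a short exact sequence of complexes, and the first complex has no $H^1$ because $I\ot-$ is exact. So $0\to I\ot X\to F(X)\to E_{x,Y}(X)\to0$ is exact for every $X$. Taking $X\neq0$ in $\hC_s$, we see that $0\to I\to r_xF\to Y\to0$ is exact. This sequence splits, and by \eqref{adj} so does the original one.

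Now let $F'\subset F$ be arbitrary. By Zorn's lemma, a morphism $F'\to I\ot-$ has a maximal extension, to some $F''\subset F$. If $F''\ne F$, then $F/F''$ contains a nonzero $E_{x,Y}$, and the splitting just proved lets us extend further. So $F''=F$.

{\em Step 4: an exact left adjoint.} A morphism $F\to Y\ot-$ is determined by its values on objects $X$ of finite length. After transposing, it is a morphism $\bigoplus_XF(X)\ot{}^*X\to Y$ that kills the relations expressing naturality and $\D$-linearity. Let $\Psi(F)$ be the quotient by these relations, so that
\begin{equation}
\label{Psi}
\Hom(\Psi F,Y)=\Hom_\F(F,Y\ot-).
\end{equation}
The morphisms $F(\rho_X)$ define a coaction $F\to K\ot F$ in $\F$, which makes $\Psi F$ an object of $\hC[K]$. For $M\in\hC[K]$, a morphism $F\to M\ot-$ lands in $M\ct-$ exactly when the corresponding morphism $\Psi F\to M$ is $K$-colinear. Thus $\Psi:\F\to\hC[K]$ is left adjoint to $\Phi$. It is exact by Step 3 and \eqref{Psi}.

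By \eqref{adj} and \eqref{Psi}, the counit $\varepsilon_M:\Psi\Phi M\to M$ is an isomorphism for $M=x\ot Y$. By Step 2, then, $\Psi$ kills no nonzero object. The functor $\Psi\Phi$ is left exact and preserves filtered colimits, and all simple objects of $\hC[K]$ have the form $x\ot Y$. Induction on length shows that $\varepsilon_M$ is a monomorphism for all $M$.

{\em Step 5: the counit is surjective.} Let $K_0\subset K$ be the smallest subcoalgebra through which $K$ coacts on all objects of $\hC_g$. For $M=Y_K$ the inclusion $M\ct X\to M\ot X$ is $Y\ot\rho_X$. Transposing, we see that the image of $\varepsilon_M$ is $K_0\ot Y$.

Suppose that $K_0=K$. Then $\varepsilon$ is an isomorphism on all objects $Y_K$, and hence on all objects by left exactness. Since $\Psi$ reflects isomorphisms, the unit is an isomorphism too, and $\Phi$ is an equivalence.

For $g=\iota$ the equality $K_0=K$ is the faithfulness of the grading. So $\Phi_\iota$ is an equivalence. For general $g$ and $X\in\hC$, the object $K\ct_HX$ lies in $\hC_g$, whence $K_0\ct_HX=K\ct_HX$. This says that $\Phi_\iota$ turns the inclusion $K_0\ot\be\to K\ot\be$ into an isomorphism. Therefore $K_0=K$.
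\end{proof}

\begin{remark}
In particular, for injective $I\in\hC$ the functor $V\mapsto V\ct_HI$ on $H$-comodules is exact. This is the flatness of $\C$ over $G$ mentioned in the introduction.
\end{remark}

Let $\Lex_{\D\text{-}\D}(\hC_g,\hC)$ be the analogous category of bimodule functors.

\begin{corollary}
\label{LR}
The functors $L_g,R_g:\Z[K]\to\Lex_{\D\text{-}\D}(\hC_g,\hC)$ given by
\[
L_g(Y)=Y\ct-,\qquad R_g(Y)=-\ct Y
\]
are equivalences.
\end{corollary}

\begin{proof}
To extend $\Phi_g(Y)$ to a bimodule functor is to give isomorphisms $\Phi_g(V\ot Y)\cong\Phi_g(Y\ot V)$, natural and multiplicative in $V\in\D$. By Proposition~\ref{key} these are the same as a $K$-colinear family $\gamma^Y_V$, and morphisms correspond as well. For $R_g$, reverse the tensor product of $\C$ and the multiplication of $H$.
\end{proof}

\begin{lemma}
\label{cancel}
Let $Y,Y'\in\Z[K]$.
\begin{enumerate}
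\item[(i)] Fix $g_1,\dots,g_n\in G(K)$. Two morphisms $Y\to Y'$ are equal if they agree after applying $-\ct X_1\ct\cdots\ct X_n$ for all $X_i\in\hC_{g_i}$.
\item[(ii)] Let $\psi_{X,X'}:Y\ct X\ct X'\to Y'\ct X\ct X'$ be natural in $X\in\hC_g$ and $X'\in\hC_h$. Assume that $\psi$ commutes with the left and right actions of $\D$, and that $\psi_{X\ot V,X'}=\psi_{X,V\ot X'}$ for $V\in\D$. Then $\psi$ is induced by a unique morphism $Y\to Y'$ in $\Z[K]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the faithfulness of the functors $\Phi_{g_i}$. In (ii), Proposition~\ref{key} gives $\psi_{X,X'}=\phi_X\ct X'$ for a unique $\phi_X:Y\ct X\to Y'\ct X$. By uniqueness, $\phi$ is natural in $X$ and commutes with both actions of $\D$. Now apply Corollary~\ref{LR}.
\end{proof}

\subsection{The crossed braiding on the relative center}

For $Y\in\Z$ the morphisms $\gamma^Y_V$ commute with $\delta$ by naturality, and $\delta_V$ is trivial. So $\delta_Y$ is a morphism in $\Z$, and $\Z$ is $G$-graded with trivial component $\Z(\hD)$.

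Following \cite{GNN}, put $T_g=L_g^{-1}R_g$. This is a $K^*$-linear autoequivalence of $\Z[K]$. It comes with natural isomorphisms
\begin{equation}
\label{c}
c_{X,Y}:X\ct Y\iso T_g(Y)\ct X,\qquad X\in\hC_g,\quad Y\in\Z[K].
\end{equation}
They are $K$-colinear, by naturality with respect to $\rho_X$. That $c_{-,Y}$ is a morphism of bimodule functors means that, for $V\in\D$,
\begin{equation}
\label{bimod}
c_{V\ot X,Y}=(\gamma^{T_gY}_V\ct X)(V\ot c_{X,Y}),\qquad
c_{X\ot V,Y}=(c_{X,Y}\ot V)(X\ct\gamma^Y_V).
\end{equation}

\begin{lemma}
\label{action lemma}
The functors $T_g$ form an action of $G$ on $\Z$ for which conditions {\rm(b)}, {\rm(c)}, {\rm(d)} of Definition~\ref{crossed def} hold with arbitrary $X\in\hC_g$, $X'\in\hC_h$. Moreover, for $f:K'\to K$,
\begin{equation}
\label{push}
c_{X,f^!Y}=c_{f_*X,Y},\qquad X\in\hC_{g\circ f},\quad Y\in\Z[K].
\end{equation}
\end{lemma}

\begin{proof}
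By \eqref{bimod}, the right side of (b) is an isomorphism of bimodule functors $R_g(Y\ct Y')\to L_g(T_gY\ct T_gY')$. So there is a unique $\mu$ for which (b) holds. In the same way, the unit constraints give $T_g(\be_K)\cong\be_K$, and the morphisms $\gamma^Y_X$ for $X\in\hD[K]$ give $T_e\cong\id$.

Composing $c_{X\ct X',Y}$ with the inverse of the right side of (c), we get isomorphisms
\[
T_gT_hY\ct X\ct X'\iso T_{gh}Y\ct X\ct X'.
\]
By \eqref{bimod} they satisfy the hypotheses of Lemma~\ref{cancel}(ii). So there is a unique $\nu$ for which (c) holds.

The morphisms $c_{f_*X,Y}$ form an isomorphism $R_{g\circ f}(f^!Y)\to L_{g\circ f}(f^!T_gY)$. So there is a unique $\beta$ for which \eqref{push} holds. Since $c_{-,Y}$ is a natural transformation between left exact functors preserving sums, $c_{K'\ct_KX,Y}=K'\ct_Kc_{X,Y}$. Together with \eqref{push} this gives (d).

By uniqueness, $\mu,\nu,\beta$ are natural. It remains to check the associativity and unitality of $\mu$ and $\nu$, the monoidality of $\nu$, and the compatibility of $\beta$ with $\mu$, $\nu$ and composition. Each of these axioms asserts that two isomorphisms $Y_1\to Y_2$ are equal. In each case, iterating $c$ gives isomorphisms
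\[
X_1\ct\cdots\ct X_n\ct Y\iso Y_i\ct X_1\ct\cdots\ct X_n,\qquad i=1,2,
\]
with a common source and $n\le3$. Both sides of the axiom intertwine them, by (b), (c) and (d). For instance, both morphisms $T_gT_hT_lY\to T_{ghl}Y$ turn the composite of three morphisms $c$ into $c_{X_1\ct X_2\ct X_3,Y}$. So the two sides agree by Lemma~\ref{cancel}(i). For the axioms involving $\beta$ it is enough to use test objects of the form $f^!X$, since every object of $\hC_{g\circ f}$ embeds in one and $\ct$ is left exact.
\end{proof}

\begin{theorem}
\label{crossed thm}
Let $G$ be a formal group and let $\C$ be a $G$-extension of a tensor category $\D$. Then $\Z_\D(\hC)$ has a canonical braided $G$-crossed structure, whose trivial component is the braided category $\Z(\hD)$. For finite-dimensional $K$ the functors $T_g$ preserve the comodules in $\Z_\D(\C)$, so the structure restricts to $\Z_\D(\C)$.
\end{theorem}

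\begin{proof}
Let $X\in\Z_g$. By \eqref{bimod} and the naturality of $c$ with respect to $\gamma^X_V$,
\[
(c_{X,Y}\ot V)\gamma^{X\ct Y}_V=c_{X\ot V,Y}(\gamma^X_V\ct Y)
=(T_gY\ct\gamma^X_V)c_{V\ot X,Y}=\gamma_V^{T_gY\ct X}(V\ot c_{X,Y}).
\]
So $c_{X,Y}$ is a morphism in $\Z[K]$. For $g=e$ it is $\gamma^Y_X$.

Next let $Y\in\Z_h$ and $M=T_gY$. The $K$-colinear morphisms $M\to H\ot M$ form an algebra under convolution $*$. Put $\delta^a=(a\ot M)\rho_M$ for $a\in G(K)$; then $\delta^a*\delta^b=\delta^{ab}$. For $X\in\hC_g$ we have $\delta_{M\ct X}=(\delta_M*\delta^g)\ct X$. On the other hand, $M\ct X\cong X\ct Y$ has degree $gh$, so $\delta_{M\ct X}=\delta^{gh}\ct X$. Since $\Phi_g$ is faithful, $\delta_M*\delta^g=\delta^{gh}$. Hence $\delta_M=\delta^{ghg^{-1}}$, that is, $M\in\Z_{ghg^{-1}}$.

To prove (a), let $X'\in\Z_h$ and $W\in\hC_g$. Using naturality, (b) and (c), we compute
\begin{align*}
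(T_g(c_{X',Y})\ct W)\,c_{W,X'\ct Y}
&=c_{W,T_hY\ct X'}\,(W\ct c_{X',Y})\\
&=(T_{gh}Y\ct c_{W,X'})\,c_{W\ct X',Y}\\
&=c_{T_gX'\ct W,Y}\,(c_{W,X'}\ct Y)\\
&=(c_{T_gX',T_gY}\ct W)\,c_{W,X'\ct Y}.
\end{align*}
Now (a) follows from Lemma~\ref{cancel}(i).

Finally we check finite length. If $K=k$, choose $0\ne W\in\C_g$. Then $T_g(Y)\ot W\cong W\ot Y$, so $T_gY$ lies in $\C$ when $Y$ does. If $K$ is finite-dimensional, a $K$-comodule $M$ lies in $\C$ if and only if $x^!M$ does for each of the finitely many points $x:k\to K$. Since $x^!T_g\cong T_{g\circ x}x^!$, we are reduced to $K=k$.
\end{proof}

\subsection{Recovering the center}

We write $\Z_\D(\C)^G$ for the category of equivariant objects of $\Z$ that lie in $\Z_\D(\C)$.

\begin{theorem}
\label{center thm}
Let $G$ be a formal group and let $\C$ be a $G$-extension of a tensor category $\D$. There are equivalences of braided monoidal categories
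\[
\Z_\D(\hC)^G\simeq\Z(\hC),\qquad \Z_\D(\C)^G\simeq\Z(\C),
\]
commuting with the forgetful functors to the relative center. The left sides are braided by \eqref{equiv braiding}.
\end{theorem}

\begin{proof}
Fix $Y\in\Z$. We show that the formula
\begin{equation}
\label{sigma u}
\sigma_X=(u_g\ct X)\,c_{X,Y_K}:X\ot Y\to Y\ot X,\qquad X\in\hC_g,
\end{equation}
gives a bijection between equivariant structures $u$ on $Y$ and extensions $\sigma$ of $\gamma^Y$ to $\C$. Whenever \eqref{sigma u} holds, (c) gives, for $X\in\hC_g$ and $X'\in\hC_h$,
\begin{equation}
\label{mult}
\begin{aligned}
\sigma_{X\ct X'}&=(u_{gh}\ct X\ct X')\,c_{X\ct X',Y_K},\\
(\sigma_X\ct X')(X\ct\sigma_{X'})&=(u_gT_g(u_h)\ct X\ct X')\,c_{X\ct X',Y_K}.
\end{aligned}
\end{equation}

Suppose $\sigma$ is given. Its restriction to $\hC_g$ is an isomorphism of bimodule functors $R_g(Y_K)\to L_g(Y_K)$. By Corollary~\ref{LR}, \eqref{sigma u} defines a unique isomorphism $u_g$. The morphism $\sigma_X$ does not depend on the $K$-coaction on $X$, so $u_{g\circ f}=f^!u_g$ by \eqref{push}. The left sides of \eqref{mult} agree, so $u_{gh}=u_gT_g(u_h)$ by Lemma~\ref{cancel}(i).

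Suppose $u$ is given. Define $\sigma_X$ for $X\in\hC=\hC_\iota$ by \eqref{sigma u} with $g=\iota$. Applying \eqref{push} to the coalgebra map $g:K\to H$, we see that \eqref{sigma u} holds for all $g$. The case $g=e\in G(k)$ shows that $\sigma$ extends $\gamma^Y$.

For $X,X'\in\hC$, take $K=H\ot H$ with its two projections $p_1,p_2\in G(K)$. Then $X\ot H\in\hC_{p_1}$ and $H\ot X'\in\hC_{p_2}$, and their cotensor product is $X\ot X'$. For these two objects the right sides of \eqref{mult} agree, which gives $\sigma_{X\ot X'}=(\sigma_X\ot X')(X\ot\sigma_{X'})$. The two constructions are mutually inverse.

By \eqref{sigma u} and Lemma~\ref{cancel}(i), a morphism of $\Z$ commutes with $u$ if and only if it commutes with $\sigma$. By (b), the correspondence respects tensor products. By \eqref{sigma u} with $g=\iota$, it takes \eqref{equiv braiding} to the braiding of $\Z(\hC)$. It does not change underlying objects, so the second equivalence follows from the first.
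\end{proof}

\begin{corollary}
The formal group $G$ acts on $\Z(\hD)$ by braided autoequivalences. The center $\Z(\hC)$ contains $\Mod(H)$ as a full symmetric subcategory, and the centralizer of this subcategory is $\Z(\hD)^G$.
\end{corollary}

\begin{proof}
The first claim is (a). For an $H$-module $V$, \eqref{sigma u} says that $\sigma^V_X$ is $\delta_X$ followed by the action of $H$ on $V$. For $Y\in\Z(\hC)$ the morphism $\sigma^Y_V$ is the flip. Taking $V=H$, we see that $Y$ centralizes $\Mod(H)$ exactly when $\delta_Y$ is trivial.
\end{proof}

\subsection{Examples}

Let $U$ be a Hopf algebra with bijective antipode and let $O\subset U$ be a central Hopf subalgebra. The action of $O$ grades the category $\C=\Rep(U)$ of finite-dimensional modules by the finite dual $H=O^\circ$. The trivial component is $\D=\Rep(U/UO^+)$. If $U$ is free of finite rank over $O$, the modules $U/UJ$, for ideals $J\subset O$ of finite codimension, show that the grading is faithful.

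\begin{example}
Let $k$ have characteristic $p$, let $\Gamma$ be a finite $p$-group, and let $N$ be a central subgroup. Then $\Rep(\Gamma)$ is an extension of $\Rep(\Gamma/N)$ by the Cartier dual of $N$, an infinitesimal group scheme. This category has only one simple object, so it has no nontrivial grading by an abstract group. Thus Theorem~\ref{center thm} covers new cases even among finite tensor categories.
\end{example}

\begin{example}
Let $k=\mathbb C$ and let $U=U_q(\mathfrak g)$ be the De Concini--Kac quantum group at a root of unity of odd order $\ell>3$. It is free of finite rank over a central Hopf subalgebra $O$, the algebra of functions on a dual Poisson--Lie group \cite{DKP}. Here $\D$ is the category of modules over the small quantum group, and $H$ is the algebra of finitely supported distributions on the dual group. We obtain a braided crossed extension of $\Z(\D)$ by this formal group, with equivariantization $\Z(\Rep U)$.
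\end{example}

\begin{example}
\label{Heisenberg}
Let $k$ have characteristic $0$, let $U$ be the enveloping algebra of the Heisenberg Lie algebra $[x,y]=z$, and let $O=k[z]$. The element $z$ acts nilpotently on finite-dimensional modules, with unbounded order. So $\C$ is faithfully graded by $H=k[t]$, with $t$ primitive. Let $g$ be the inclusion of $K=k\oplus kt$ in $H$.

An object of $\hC_g$ that is dualizable in $\hC[K]$ is free of some finite rank $n$ over $k[z]/(z^2)$. Taking the trace of $[x,y]=z$ over this ring gives $nz=0$, so $n=0$. Thus $\hC_g$ has no nonzero dualizable object, although $T_g$ exists by Theorem~\ref{crossed thm}.
\end{example}

\section{Subcategories for which the center is an equivariantization}
\label{converse section}

We begin with a property of arbitrary actions. Regard $H$ as an equivariant object via the left regular action.

\begin{lemma}
\label{orbit}
Let $G$ act on $\V$, let $P\in\V^G$, and let $Y\subset P$ be a subobject in $\V$. There is an equivariant subobject $N\subset H\ot P$ with $N\cap(1\ot P)=1\ot Y$.
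\end{lemma}

\begin{proof}
The group $G(K)$ acts on the subobjects of $P_K$ in $\V[K]$ by $g\cdot M=u_g(T_gM)$, and $f^!(g\cdot M)=(g\circ f)\cdot f^!M$. Put $N=\iota\cdot Y_H$. Base change along the unit $k\to H$ gives the required intersection.

To see that $N$ is equivariant, take $g\in G(K)$. Let $K'=K\ot H$, with projections $p:K'\to K$ and $q:K'\to H$. Let $t$ be the coalgebra automorphism $a\ot h\mapsto a_{(1)}\ot g(a_{(2)})h$ of $K'$. Then $q\circ t=(g\circ p)q$ in $G(K')$, and $N_K=q^!N=q\cdot Y_{K'}$. The equivariant structure of $H\ot P$ at $g$ is
\begin{equation}
\label{HP}
T_g(H\ot P_K)\cong H\ot T_g(P_K)\xrightarrow{H\ot u_g}P_{K'}\xrightarrow{t\ot P}P_{K'}.
\end{equation}

Since the functors $T$ are equivalences, $\beta$ gives by adjunction an isomorphism $T_gp_*\cong p_*T_{g\circ p}$. Combined with $\beta$, it gives $T_gp_*p^!P_K\cong p_*p^!T_gP_K$. This isomorphism commutes with the counit of $H$ and with the action of $H^*$, so it is the first arrow of \eqref{HP}. Hence, for every subobject $M\subset P_{K'}$ in $\V[K']$, the first two arrows of \eqref{HP} carry $T_g(p_*M)$ to $(g\circ p)\cdot M$. For $M=N_K$ the result is
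\[
(q\circ t)\cdot Y_{K'}=t^!(q\cdot Y_{K'})=(t\ot P)^{-1}(N_K).
\]
So \eqref{HP} carries $T_g(N_K)$ onto $N_K$.
\end{proof}

\begin{theorem}
\label{converse}
Let $\D$ be a tensor subcategory of a tensor category $\C$ and let $G$ be a formal group. The following are equivalent.
\begin{enumerate}
\item[(i)] $\D$ is the trivial component of a faithful $G$-grading of $\C$.
\item[(ii)] There are an action of $G$ on $\Z_\D(\hC)$ and a monoidal equivalence $\Z_\D(\hC)^G\simeq\Z(\hC)$ commuting with the forgetful monoidal functors to $\Z_\D(\hC)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{center thm} shows that (i) implies (ii). Assume (ii), and identify the two categories.

{\em The grading.} By Section~\ref{actions}, each $H$-module $V$ acquires morphisms $\sigma^V_X:X\ot V\to V\ot X$. They are natural and multiplicative in $V$, and equal to the flip for $X\in\D$. Define $\delta_X:X\to H\ot X$ by restricting $\sigma^H_X$ to $X\ot1$. Naturality with respect to the maps $H\to V$, $h\mapsto hv$, shows that $\sigma^V_X$ is $\delta_X$ followed by the action of $H$ on $V$.

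Taking $V=H\ot H$ and $V=k$, we see that $\delta_X$ is a coaction. The identity $\sigma^H_{X\ot X'}=(\sigma^H_X\ot X')(X\ot\sigma^H_{X'})$ shows that $\delta$ is multiplicative. So $\delta$ is a grading, and $\D\subset\C_e$.

The support of $\delta$ is a subalgebra of $H$, so it is stable under all $\sigma^H_X$. It is therefore a subobject of $H$ in $\Z(\hC)$, hence an equivariant subobject, hence a left ideal. As it contains $1$, the grading is faithful.

{\em The trivial component.} Let $P\in\Z(\hC)$ and let $Y\subset P$ be a subobject in $\Z_\D(\hC)$. We claim that
\begin{equation}
\label{stable}
\sigma^P_X(X\ot Y)\subset Y\ot X\qquad\text{for all }X\in\C_e.
\end{equation}
Indeed, for such $X$ we have $\sigma_X^{H\ot P}=H\ot\sigma_X^P$. This morphism preserves $1\ot P$. It also preserves the subobject $N$ of Lemma~\ref{orbit}, which is a subobject in $\Z(\hC)$. So it preserves their intersection.

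We apply this to the coend $P=\int^{W\in\C}W\ot{}^*W$, with structure maps $i_W:W\ot{}^*W\to P$. As is well known \cite{DS}, $P$ lies in $\Z(\hC)$, with $\sigma^P_X$ determined by the condition that $\sigma_X^P(X\ot i_W)$ has transpose $i_{X\ot W}$. Let $Y$ be the sum of the images of the $i_W$ with $W\in\D$. It is a subobject in $\Z_\D(\hC)$ and contains the image of $i_\be$. By \eqref{stable}, the image of $i_X$ lies in $Y$ for every $X\in\C_e$.

Realize $\C$ as the finite-dimensional comodules over a coalgebra $B$, and let $B_W\subset B$ be the coefficient coalgebra of $W$. The biexact functor $(W,W')\mapsto W\ot{}^*W'$ extends to an exact functor from $B$-bicomodules to $\hC$ \cite[Proposition 1.11.2]{EGNO}. This functor is faithful, since it kills no simple object. It sends $B$ to $P$ and $B_W$ to the image of $i_W$. Thus $B_X\subset\sum_{W\in\D}B_W$ for $X\in\C_e$. Since $\D$ is closed under subquotients and finite direct sums, $X\in\D$.
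\end{proof}

\section{Extensions of a finite tensor category}
\label{ext section}

A {\em braided $G$-crossed extension} of $\Z(\D)$ is a $G$-extension $\B$ of $\Z(\D)$, together with a braided $G$-crossed structure on $\hB$ that extends the braiding of $\Z(\D)$. Equivalences of extensions are required to respect all the structure and to be isomorphic to the identity on the trivial component.

\begin{lemma}
\label{five}
Let $\C_1,\C_2$ be $G$-extensions of $\D$. A tensor functor $F:\C_1\to\C_2$ that commutes with $\delta$ and is the identity on $\D$ is an equivalence.
\end{lemma}

\begin{proof}
The functor $F$ commutes with taking the largest subobject $X_e$ of trivial degree, and $\Hom(X,Y)=\Hom(\be,(Y\ot X^*)_e)$. So $F$ is fully faithful.

Its right adjoint $F^r:\hC_2\to\hC_1$ is a left exact $\C_1$-module functor preserving sums. The counit $FF^r\to\id$ is an isomorphism on the image of $F$, and in particular on $\D$. If $S\in\C_2$ is simple of degree $s$, then $S\ot F(W)\in\D$ for a nonzero $W\in(\C_1)_{s^{-1}}$. So the counit is an isomorphism on $S$ as well. By left exactness it is a monomorphism on all objects.

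By Proposition~\ref{key}, then, $FF^r=H'\ct_H-$ for a subcoalgebra $H'\subset H$. Evaluating on the image of $F$ shows that $H'$ contains the support of $\C_1$. Thus $H'=H$, and the counit is an isomorphism.
\end{proof}

\begin{lemma}
\label{determined}
Let $\B_1,\B_2$ be braided $G$-crossed extensions of $\Z(\D)$. An equivalence of the underlying $G$-extensions that preserves $c_{V,Y}$ for all $V\in\Z(\D)$ and $Y\in\B_1$ is an equivalence of braided $G$-crossed extensions.
\end{lemma}

\begin{proof}
Let $\B$ be either category and let $Y\in\hB[K]$. By (d) and the embedding $Y\to Y_K$, the morphisms $c_{V_K,Y}$ are determined by the given ones. They make $-\ct Y$ a right $\Z(\D)$-module functor on $\hB_g$. By (c), $c_{-,Y}$ is an isomorphism from this module functor to $\Phi_g(T_gY)$. Proposition~\ref{key}, applied to $\B$, shows that the pair $(T_gY,c_{-,Y})$ is determined up to a unique isomorphism. Then (b), (c), (d) determine $\mu,\nu,\beta$, as in Lemma~\ref{action lemma}.
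\end{proof}

Now let $\D$ be finite. Let $U:\Z(\D)\to\D$ be the forgetful functor and $R$ its right adjoint. We use the following known facts (see \cite[Proposition 6.1]{BN} and \cite[Sections 1 and 2]{SY}). Every object of $\D$ is a quotient of some $U(W)$. The object $A=R(\be)$ is a commutative algebra in $\Z(\D)$. The functor $R$ is an equivalence from $\D$ to the category $\Z(\D)_A$ of right $A$-modules. Its quasi-inverse is its left adjoint
\begin{equation}
\label{Pi}
\Pi(M)=U(M)\ot_{U(A)}\be,
\end{equation}
where $U(A)$ acts on $\be$ through the counit $\epsilon:U(A)\to\be$. Reconstruction from modules over $A$ is also the method used for finite groups in \cite{GJS}.

\begin{theorem}
\label{bijection}
Let $\D$ be a finite tensor category and let $G$ be a formal group. The assignment $\C\mapsto\Z_\D(\C)$ is a bijection from equivalence classes of $G$-extensions of $\D$ to equivalence classes of braided $G$-crossed extensions of $\Z(\D)$.
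\end{theorem}

\begin{proof}
Let $\C$ be a $G$-extension of $\D$. The forgetful functor $\Z_\D(\hC)\to\hC$ has the left adjoint $X\mapsto\int^{V\in\D}V\ot X\ot{}^*V$. It preserves finite length because $\D$ is finite. The coend contains $X$, by the exactness argument at the end of the proof of Theorem~\ref{converse}. Hence $\Z_\D(\hC)$ is the ind-completion of $\Z_\D(\C)$ and its grading is faithful. So the assignment is well defined.

{\em The inverse construction.} Let $\B$ be a braided $G$-crossed extension of $\Z(\D)$. A right $A$-module $M$ in $\B$ is a bimodule via $c_{A,M}$, so $\B_A$ is monoidal under $\ot_A$. It inherits a $G$-grading from $\B$, which is faithful because $X\subset X\ot A$. Its trivial component is $\Z(\D)_A$.

We identify this component with $\D$ by $\Pi$. This functor is monoidal. Indeed, $(U(N)\ot\epsilon)\,U(c_{A,N})=\epsilon\ot U(N)$ by naturality of $\gamma^N$, so there is a canonical morphism $\Pi(M\ot_AN)\to\Pi M\ot\Pi N$. It is an isomorphism for free modules, and hence for all modules by right exactness.

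We show that $\B_A$ is rigid. Call $M$ flat if $M\ot_A-$ and $-\ot_AM$ are exact. Free modules and objects of the trivial component have duals, so they are flat. Let $M$ be simple, of degree $s$, and let $Q=W\ot A$ with $0\ne W\in\B_{s^{-1}}$. Then $Q\ot_AM$ and $M\ot_AQ$ lie in the trivial component. Tensoring with $Q$ is faithful and exact, so $M$ is flat. The long exact sequences for $\Tor^A$, defined by the bar complex, now show that every object is flat.

Present any $M$ as the cokernel of a morphism $P_1\to P_0$ of free modules, and let $M'=\ker(P_0^*\to P_1^*)$. By flatness, $\Hom(Q\ot_AM,N)\cong\Hom(Q,N\ot_AM')$ for all $Q,N$, compatibly with tensoring on the left. So $M'$ is a left dual of $M$. Right duals are obtained in the same way. Thus $\B_A$ is a $G$-extension of $\D$.

{\em The constructions are mutually inverse.} If $\B=\Z_\D(\C)$, then formula \eqref{Pi}, with $U$ the forgetful functor to $\C$, defines a right exact monoidal functor $\B_A\to\C$. It is exact by rigidity, commutes with $\delta$, and is the identity on $\D$. By Lemma~\ref{five} it is an equivalence.

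For arbitrary $\B$, take $X\in\B$ and $V\in\Z(\D)_A$. By (c) and naturality, the morphisms
\[
V\ot_A(X\ot A)\cong V\ot X\xrightarrow{c_{V,X}}X\ot V\cong(X\ot A)\ot_AV
\]
are $A$-linear and make $X\ot A$ an object of $\Z_\D(\B_A)$. By (b) we get a tensor functor $\B\to\Z_\D(\B_A)$. It commutes with $\delta$ and preserves $c_{W,X}$ for $W\in\Z(\D)$.

This functor sends $X\in\Z(\D)$ to $U(X)$, with a central structure that agrees with $\gamma^X$ on all objects $U(W)$. Every object of $\D$ is a quotient of such an object, so the two central structures coincide. Thus the functor is the identity on $\Z(\D)$. By Lemmas~\ref{five} and~\ref{determined} it is an equivalence of braided $G$-crossed extensions.
\end{proof}

\section{Appendix: Arbitrary tensor subcategories}
\label{appendix}

When $\C$ is finite, something survives for every tensor subcategory $\D$. The forgetful functor $\Z(\C)\to\Z_\D(\C)$ has exact and faithful adjoints, so $\Z_\D(\C)$ is the category of modules over an algebra in $\Z(\C)$, or equivalently of comodules over the dual coalgebra \cite{DMNO, SY}. One might hope for the same in general. We show that this fails, so the flatness in Proposition~\ref{key} depends on the grading.

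We use Skryabin's theorem \cite[Theorem 0.1 and Lemma 1.2]{Sk}: every finite-dimensional non-semisimple Hopf algebra $A$ is a Hopf subalgebra of some Hopf algebra $B$ with bijective antipode that is neither left nor right flat over $A$.

\begin{proposition}
Over every algebraically closed field there are a tensor category $\C$ and a finite tensor subcategory $\D$ such that the left adjoint of the forgetful functor $\Z(\hC)\to\Z_\D(\hC)$ is not exact. In particular, the forgetful functor is not the cofree comodule functor of any coalgebra in $\Z(\hC)$.
\end{proposition}

\begin{proof}
Let $A$ be finite-dimensional, non-semisimple and quasitriangular, for example the Drinfeld double of a finite-dimensional non-semisimple Hopf algebra. Choose $B$ as above. Let $\C$ and $\D$ be the categories of finite-dimensional comodules over $B$ and $A$.

Then $\Z(\hC)$ consists of the Yetter--Drinfeld modules over $B$. The category $\Z_\D(\hC)$ consists of the $B$-comodules with an action of $A$ satisfying the Yetter--Drinfeld condition. The left adjoint is $Y\mapsto B\ot_AY$, with coaction
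\[
b\ot y\mapsto b_{(1)}y_{(-1)}S(b_{(3)})\ot b_{(2)}\ot y_{(0)}.
\]
The $R$-matrix lifts every $A$-module, functorially, to an object of $\Z(\hD)\subset\Z_\D(\hC)$. So exactness of the left adjoint would make $B$ flat over $A$. For the last claim, the left adjoint of a cofree comodule functor is the functor forgetting the coaction, which is exact.
\end{proof}

\end{document}
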